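\documentclass{article}
\usepackage{amsmath,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Dom}{\mathrm{Dom}}

\title{Stable networks are trees once a link costs $1.3n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network creation game, each of $n$ nodes buys links at price $\alpha$ and minimizes its spending plus its total distance to the other nodes. The tree conjecture asserts that every pure Nash equilibrium is a tree when $\alpha\ge n$. The best previous result, due to Dippel and Vetta, requires $\alpha>2n$. We prove that $\alpha\ge 1.3n$ suffices. This is the bound that Mamageishvili, Mihal\'ak and M\"uller conjectured to be attainable in 2013, when they excluded cycles of length at most $10$ at this price. We exclude all remaining cycles by letting nodes redirect their spare links to a node of minimum distance cost. The tree conjecture itself remains open for $n\le\alpha<1.3n$.
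\end{abstract}

\section{Introduction}

This paper concerns the \emph{network creation game} of Fabrikant et al.~\cite{FLMPS}. Each of $n$ selfish nodes buys undirected links at price $\alpha$ apiece, and also pays the sum of its distances to all other nodes. The resulting graph is \emph{stable} if no node gains by changing its own purchases.

The game models networks that are built without a central designer, and a basic question is when such networks contain redundant links. The question bears on efficiency, since the total cost of a stable tree is at most five times the optimum~\cite{FLMPS}. Stable graphs with cycles exist for $\alpha=n-3$~\cite{MMM}. The \emph{tree conjecture} says that none exist for $\alpha\ge n$.

Mamageishvili, Mihal\'ak and M\"uller~\cite{MMM} proposed an intermediate target. They studied deviations by the nodes of a shortest cycle, showed that this approach cannot reach $n$, and conjectured that it can reach $1.3n$. They confirmed the bound $1.3n$ for cycles of length at most $10$.

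\subsection{Our Results}

\begin{itemize}
\item Every stable graph is a tree when $\alpha\ge1.3n$ (Theorem~\ref{thm:main} in Section~\ref{sec:count}). This establishes the bound proposed in~\cite{MMM}, by a different method, and improves on the bound $2n$ of~\cite{DV24}. It falls short of the full tree conjecture.
\item As a consequence, the price of anarchy is at most $5$ throughout this range.
\end{itemize}

The only outside result used in the proof of Theorem~\ref{thm:main} is the theorem of~\cite{MMM} on short cycles.

Our starting point is the argument by which Laoutaris, Rajaraman, Sundaram and Teng~\cite{LRST} show that stable wirings of their bounded-degree game are almost fair. Take a node $r$ of minimum cost. A link that the shortest paths from $r$ can do without may be redirected to $r$, so the cost of its owner exceeds that of $r$ by at most $n$.

In Section~\ref{sec:root} we treat this margin of $n$ as a budget, part of which is used up by every node lying close to the owner. Section~\ref{sec:relay} shows that nodes of degree two have little budget left. In Section~\ref{sec:count} we count the edges that close cycles, once at their owners and once at their other ends. The budgets force this count to be tight at every node, and we then rule out the tight case.

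\subsection{Related Work}

Fabrikant et al.~\cite{FLMPS} first conjectured that a constant price forces trees. Albers et al.~\cite{AEEMR} refuted this and proved that $\alpha\ge12n\lceil\log n\rceil$ suffices. The threshold was then lowered to $273n$~\cite{MS}, $65n$~\cite{MMM}, $17n$~\cite{AM17}, $4n-13$~\cite{BL}, $3n-3$~\cite{DV21} and $2n$~\cite{DV24}. Schlegel~\cite{S26} records the last of these as the best bound known in September 2026. \`Alvarez and Messegu\'e~\cite{AM19} bound the price of anarchy by a constant depending on $\varepsilon$ for $\alpha>(1+\varepsilon)n$, without excluding cycles.

Redirecting links to a central node is also a standard deviation in this line of work, going back to~\cite{AEEMR}. The closest paper to ours is that of Dippel and Vetta~\cite{DV24}. They also root a biconnected component at its cheapest node and count the edges outside a shortest path tree. Our Lemmas~\ref{lem:pair} and~\ref{lem:save} are variants of their deviation bounds, and parts (a) and (b) of Lemma~\ref{lem:relay} are theirs.

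Their proof uses a lemma of Bil\`o and Lenzner~\cite{BL}: on a cycle without shortcuts, every node buys exactly one edge. That lemma assumes $\alpha>2(n-1)$, so our argument has to allow for arbitrary ownership.

\section{Preliminaries and Problem Definitions}

\begin{definition}
In the network creation game on a set $V$ of $n$ nodes, each node $v$ chooses a set $s_v\subseteq V\setminus\{v\}$. The graph $G$ has an undirected edge $uv$ whenever $u\in s_v$ or $v\in s_u$. The cost of $v$ is $\alpha|s_v|+\sum_u d_G(v,u)$, which is infinite if $G$ is disconnected. The graph is \emph{stable} if the choices form a pure Nash equilibrium.
\end{definition}

A stable graph is connected, and each of its edges is bought once. We write $v\to u$ for a link \emph{owned} by $v$, and say that it \emph{enters} $u$. The following theorem was obtained with the help of linear programming.

\begin{theorem}[\cite{MMM}]\label{thm:mmm}
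If a stable graph has a cycle of length at most $10$, then $\alpha<1.3n$.
\end{theorem}

Until the end of Section~\ref{sec:count} we assume, for a contradiction, that $\alpha\ge1.3n$ and that $G$ is stable and has a cycle. Let $H$ be a biconnected component containing a cycle. Deleting the edges of $H$ leaves one component of $G$ for each node $y$ of $H$. Let $w(y)>0$ be the size of that component divided by $n$, so that the weights sum to $1$.

From now on nodes, links, degrees and distances refer to $H$. Put
\[
D(v)=\sum_y w(y)\,d(v,y).
\]
When $v$ rewires inside $H$, its distance cost in $G$ changes by $n$ times the change in $D(v)$. Stability and Theorem~\ref{thm:mmm} therefore give the following.
\begin{itemize}
\item[(S1)] Dropping a link of $v$ raises $D(v)$ by at least $1.3$.
\item[(S2)] Replacing a link of $v$ by another does not lower $D(v)$.
\item[(S3)] Replacing two links of $v$ by one raises $D(v)$ by at least $1.3$.
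\item[(G)] Every cycle has length at least $11$. In particular, a non-backtracking walk of at most five steps is a shortest path.
\end{itemize}
If the new link in (S2) or (S3) would be a loop or a duplicate, then $v$ does not buy it, and the statement still holds.

\section{Rewiring to the Cheapest Node}\label{sec:root}

Let $r$ minimize $D$. Write $h(v)=d(r,v)$ for the \emph{depth} of $v$, and put $\Delta(v)=D(v)-D(r)\ge0$. A neighbor of $v$ is a \emph{parent} if its depth is $h(v)-1$ and a \emph{child} if its depth is $h(v)+1$. An edge between nodes of equal depth is \emph{level}.

A \emph{join} is a node with at least two parents. Every other node except $r$ is a \emph{tree child} of its only parent, and the edge between the two is a \emph{tree edge}. The remaining edges are \emph{cross edges}. They are the level edges and the edges between joins and their parents. A link from a parent into a join is a \emph{down link}. By (G), both ends of a cross edge have depth at least $5$, and joins have depth at least $6$.

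A link is \emph{rigid} if it is a tree edge owned by the parent. All other links are \emph{spare}. A spare link has \emph{detour} $0$. A rigid link $p\to c$ has
\begin{itemize}
\item detour $1$ if $c$ has a level edge;
\item otherwise detour $2$ if some child of $c$ is a join;
\item otherwise detour $3$ if some child of $c$ has a level edge.
\end{itemize}
The links that have a detour are called \emph{short}. If $p\to c$ is rigid with detour $d$, then the cross edges in question give a walk of $h(c)+d$ steps from $r$ to $c$. This walk avoids $p$ by (G).

Let $\Dom(v)$ be the set of nodes $y$ such that every shortest path from $r$ to $y$ visits $v$, and let $W(v)$ be its weight. Let $W'(v)\le W(v)$ be the weight of those $y$ for which every walk of at most $h(y)+1$ steps from $r$ to $y$ visits $v$.

Suppose that $v$ drops a set $F$ of its links and links to $r$. Any walk of $m$ steps from $r$ to $y$ that never leaves $v$ along $F$ then puts $y$ within distance $m+1$ of $v$. (If the walk visits $v$, use the part after its last visit.) If $F$ consists of spare links, we can take $m=h(y)$. Indeed, a shortest path that leaves $v$ along a spare link enters a join, and it can be rerouted through another parent so as to avoid $v$.

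\subsection{Two short links}

A node $s$ is \emph{crowded} if it owns two short links $e_1,e_2$. Given such a pair, the \emph{delay} of $y$ is the least number of steps beyond $h(y)$ in a walk from $r$ to $y$ that never leaves $s$ along $e_1$ or $e_2$.

For each $y$ of positive delay, fix a shortest path from $r$ to $y$. It uses some rigid $e_i=s\to c_i$, and we put $y$ in the set $Y_i$. Write $V_i=w(Y_i)$. The sets $Y_1,Y_2$ are disjoint subsets of $\Dom(s)$, and $Y_i$ is empty if $e_i$ is spare. The delay on $Y_i$ is at most the detour of $e_i$. No fixed path visits a join that is a child of $c_1$ or $c_2$, since by (G) it could then be rerouted to avoid $s$.

\begin{lemma}\label{lem:pair}
The total weighted delay $X=\sum_y w(y)\,\mathrm{delay}(y)$ is at least $0.3$. Hence no node owns two spare links, and every crowded node $s$ satisfies $W(s)+2W'(s)>0.3$.
\end{lemma}
\begin{proof}
Replacing $e_1,e_2$ by a link to $r$ makes $D(s)$ at most $1+D(r)+X$. So (S3) gives $X\ge0.3$. Two spare links would give $X=0$. All delays are at most $3$, and a node of delay at least $2$ is counted in $W'(s)$. This gives the last inequality, which is strict because $s$ itself has delay $0$.
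\end{proof}

\subsection{The budget of a single link}

A \emph{relay} is a node of degree two that owns exactly one of its edges. It is \emph{descending} if the link entering it is rigid. A \emph{feeder} is a descending relay whose own link has detour $1$.

Let $v$ be the owner of a spare link $e$, or a feeder with own link $e$. The \emph{gain} of $y$ for $v$ is
\[
\max\{0,\;1+h(y)-d_{H-e}(v,y)\}.
\]
The \emph{saving} of $v$ on a set of nodes is the weighted sum of their gains. Let $\sigma(v)$ be the saving of $v$ outside $\Dom(v)$.

We estimate gains by the following rule. Suppose that a path of $j$ steps from $v$ to $t$ avoids $e$. Then
\begin{equation}\label{eq:gain}
\text{the gain of $y$ is at least } 1+h(t)-j
\end{equation}
whenever some shortest path from $r$ to $y$ visits $t$ and does not leave $v$ along $e$. This covers $y=t$. It covers all $y\in\Dom(t)$ if $e$ is spare, or if $t\ne v$ and $h(t)=h(v)$. It also covers $y\in Y_i$ with $t=c_i$ when $e$ is level, or when $e$ is a cross link owned by $c_1$, by $c_2$, or by a join that is a child of one of them.

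\begin{lemma}\label{lem:save}
If $v$ owns a spare link, then its total saving is at most $1-\Delta(v)$. In particular,
\[
\Delta(v)+(h(v)+1)W(v)+\sigma(v)\le1 .
\]
If $v$ is a feeder with link $v\to x$, then $\Delta(v)+(h(v)+1)w(v)+\sigma(v)\le1+W(x)$.
\end{lemma}
\begin{proof}
Redirect $e$ to $r$. If $e$ is spare, the new distance to $y$ is at most $1+h(y)$ minus the gain of $y$. For a feeder the same bound holds with one extra step for $y\in\Dom(x)$. Now apply (S2), and (\ref{eq:gain}) with $t=v$.
\end{proof}

\section{Nodes of Degree Two}\label{sec:relay}

Let $u$ be a relay with links $p\to u\to x$, and let $h=h(u)$. Its \emph{cone} is
\[
K(u)=\{y: d(p,y)=d(x,y)+2\}.
\]
If $u$ is descending, its cone contains $x$ and all descendants of $x$. We say that $u$ \emph{sees} $y$ if some non-backtracking walk of one to four steps leads from $u$ to $y$ and starts with $u\to x$. By (G), such a node $y$ lies in the cone.

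Let $\lambda$ be the distance from $p$ to $x$ in $H-u$. Walking through $r$ shows that
\begin{equation}\label{eq:lambda}
\lambda\le
\begin{cases}
2h-1&\text{if $u$ has no child,}\\
2h+d&\text{if $u$ is descending and its link has detour $d$.}
\end{cases}
\end{equation}
The link of a childless relay is spare. For $y\in K(u)$, let $\delta(y)\le\lambda$ be the increase in $d(u,y)$ when $u$ drops its link.

\begin{lemma}\label{lem:relay}
Let $u$ be a relay as above, and put $w=w(u)$.
\begin{itemize}
\item[(a)] $w(K(u))\le w$. In particular, $u$ is strictly heavier than every node it sees.
\item[(b)] $w\ge1.3/(2\lambda-2)$.
\item[(c)] Suppose that the link of $u$ is spare or that $u$ is a feeder. Put $\zeta=0$ in the first case and $\zeta=W(x)\le w$ in the second. Then
\[
\sum_{y\in K(u)}w(y)(\delta(y)-1)\ \ge\ 0.3+\frac{(h+1)w+\sigma(u)-\zeta}{2}.
\]
\item[(d)] If $u$ is childless, or is descending and owns a down link, then
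\[
\sigma(u)\le0.35\qquad\text{and}\qquad(h-1)w+\sigma(u)\le2/3 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $\kappa=w(K(u))$. If $p$ redirects its link from $u$ to $x$, it gets one step closer to the cone, and only $u$ gets farther, by one step. So $\kappa\le w$. The cone has at least two nodes, and (a) follows.

If $p$ drops the link, then $D(p)$ rises by at most $\lambda w+(\lambda-2)\kappa$. This gives (b).

Let $a$ be the weight of the nodes $y$ with $d(p,y)=d(x,y)+1$. If $u$ drops its link, these nodes get one step farther, and no other node outside the cone is affected. By (S1),
\begin{equation}\label{eq:drop}
1.3\le a+\sum_{y\in K(u)}w(y)\delta(y).
\end{equation}
For $y\ne u$ we have $d(u,y)=1+\min\{d(p,y),d(x,y)\}$. Therefore
\begin{align}
\Delta(u)&\ge D(u)-D(p)=1-a-2\kappa-2w,\label{eq:p}\\
\Delta(u)&\ge D(u)-D(x)\ge2a+2\kappa-1.\label{eq:x}
\end{align}
Lemma~\ref{lem:save} gives $\Delta(u)\le1+\zeta-(h+1)w-\sigma(u)$. Together with (\ref{eq:drop}) and (\ref{eq:x}), this proves (c).

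In (d) we have $\zeta=0$ and $\lambda\le2h$. Adding (\ref{eq:p}) and (\ref{eq:x}) gives
\[
a\le2\Delta(u)+2w\le2-2hw-2\sigma(u).
\]
So (\ref{eq:drop}) yields $1.3\le2-2\sigma(u)$. Finally, twice (\ref{eq:p}) plus (\ref{eq:x}) gives $\Delta(u)\ge1/3-2w$, which proves the second inequality.
\end{proof}

We next show that relays keep away from one another.

\begin{lemma}\label{lem:apart}
None of the following occurs.
\begin{itemize}
\item[(a)] Two relays see each other.
\item[(b)] The child $u'$ of a descending relay $u$ is a relay of depth at least $5$ that owns a spare link or is a feeder.
\item[(c)] A directed path of $j\in\{2,3\}$ links leads from a relay $u$ with $h(u)\ge j+2$ to a childless relay $u'$ with $h(u')\le h(u)+2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:relay}(a). For the other parts, let $p\to u$ be the link entering $u$. Write $w=w(u)$, $w'=w(u')$ and $h=h(u')$. In both parts $u$ sees $u'$, and $h\ge5$.

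(b) The difference $d(u',y)-d(p,y)$ is $0$ at $y=u$, at least $-2$ on $\{u'\}\cup K(u')$, and at least $1$ elsewhere. Hence $\Delta(u')\ge1-w-6w'$. Also $\sigma(u')\ge(h-1)w$ by (\ref{eq:gain}). The right-hand side in Lemma~\ref{lem:save} is at most $1+w'$, so
\[
(h-2)w+(h-6)w'\le0 .
\]
This is impossible, since $w>w'$.

(c) Let $\kappa_1$ and $\kappa_2$ be the weights of $K(u')\cap K(u)$ and $K(u')\setminus K(u)$. Lemma~\ref{lem:relay}(a) gives $\kappa_1+\kappa_2\le w'$ and $w'+\kappa_1\le w$.

For $y\in K(u')\setminus K(u)$ we have $d(p,y)\le j+d(u',y)$, so the shortest paths from $p$ to $y$ avoid $u'$. Walking back from $u'$ to $p$ shows that $\delta(y)\le2j+1\le7$. Lemma~\ref{lem:relay}(c) for $u'$ now gives
\[
0.3+\frac{\sigma(u')}2\le(2h-2)\kappa_1+6\kappa_2-\frac{h+1}{2}\,w'.
\]

Put $m=1+h(u)-j$, so that $m\ge3$ and $m\ge h-4$. We claim that the right-hand side is at most $\frac43m(w'+\kappa_1)$. By linearity it suffices to check $(\kappa_1,\kappa_2)=(0,0)$, $(0,w')$ and $(w',0)$. The first two are immediate, and the third follows from $3h-5\le3m+7\le16m/3$.

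Since $\sigma(u')\ge mw$ by (\ref{eq:gain}), we obtain $0.3+\sigma(u')/2\le\frac43\sigma(u')$. Thus $\sigma(u')\ge0.36$, contrary to Lemma~\ref{lem:relay}(d).
\end{proof}

Call a descending relay that owns a level link a \emph{level relay}. Such a relay is childless.

\begin{lemma}\label{lem:level}
Let $u$ be a level relay.
\begin{itemize}
\item[(a)] If the parent $s$ of $u$ is crowded, then $h(u)=5$, and the saving of $u$ outside $\Dom(s)$ is at most $1/18$.
\item[(b)] Suppose that $h(u)\ge6$ and that $s$ owns a rigid link to the parent of $u$. Then $s$ owns no other link that has detour at most $2$ or is a rigid link to the parent of a level relay.
\end{itemize}
\end{lemma}
\begin{proof}
Write $h=h(u)$, $w=w(u)$ and $\sigma=\sigma(u)$. Let $e_1$ be the link of $s$ toward $u$, and let $e_2$ be the other short link in question. Then $u\in Y_1$, and $u$ has delay $1$. We use Lemma~\ref{lem:relay}(d) throughout.

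(a) Let $\gamma$ be the saving outside $\Dom(s)$. We have $Y_1=\{u\}$ and $\sigma\ge(h-1)V_2+\gamma$. By Lemma~\ref{lem:pair},
\[
0.3(h-1)\le(h-1)(w+3V_2)\le\tfrac23+2\sigma-3\gamma\le\tfrac{41}{30}-3\gamma .
\]
Hence $h=5$ and $\gamma\le1/18$.

(b) Here $\sigma\ge5(V_1-w)+3V_2$. If $e_2$ has detour at most $2$, then
\[
X\le w+3(V_1-w)+2V_2\le\frac{2/3-\sigma}{5}+\frac{2\sigma}3=\frac{2+7\sigma}{15}<0.3 .
\]
Otherwise $e_2$ leads to the parent of a level relay, of weight $w'$ say. Adding the bounds on the savings of the two relays gives $8(V_1+V_2)-5(w+w')\le0.7$. So
\[
X\le3(V_1+V_2)-2(w+w')\le\tfrac38\cdot0.7<0.3 .
\]
Both cases contradict Lemma~\ref{lem:pair}.
\end{proof}

\section{Stable Graphs Are Trees}\label{sec:count}

We assign to each node an \emph{excess}, in such a way that the excesses sum to zero. We then prove that no excess is positive, and finally that they cannot all be zero.

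\subsection{Description of the count}

Working upward from the deepest nodes, call a node \emph{major} if it is not a join, no cross link enters it, and at least one of the following holds:
\begin{itemize}
\item its depth is at most $4$;
\item it is crowded;
\item it has a major child that owns no level link.
\end{itemize}
Every crowded node $v$, and every major node $v$ of depth at least $5$, satisfies
\begin{equation}\label{eq:heavy}
W(v)+2W'(v)>0.3,\qquad\text{and hence}\qquad W(v)>0.1 .
\end{equation}
For crowded nodes this is Lemma~\ref{lem:pair}. In the third case above, the child $c$ has one parent and no level edge. A walk of at most $h(c)+1$ steps from $r$ to $c$ must then arrive from that parent, so (\ref{eq:heavy}) passes upward.

A \emph{spike} is a level relay or a major node that owns a level link. A spike is entered by a rigid link, since it cannot own a second spare link.

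\medskip\noindent\textbf{The labels.} Spikes get the label $b=1$. The label $0$ goes to all joins and to all other major nodes. It also goes to every other node that is entered by a rigid link and
\begin{quote}
has a level edge, or owns a down link, or is a feeder, or has a spike child.
\end{quote}
All remaining nodes get the label $-1$. Thus:
\begin{itemize}
\item[(L)] A tree child with a nonnegative label is major, or is entered from its parent by a short link.
\end{itemize}

\noindent\textbf{The values.} At a node $c$, each tree child has its label as its \emph{value}. Each cross edge at $c$ has value $+1$ if $c$ owns it and $-1$ otherwise. Let $S(c)$ be the sum of the values at $c$.

\medskip\noindent\textbf{The tokens.} A down link $x\to z$ carries a token to the join $z$ in two situations.
\begin{itemize}
\item[(T1)] If $x$ is major or is a descending relay, then $x$ sends a token.
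\item[(T2)] If $x$ is not major and is the tree child of a descending relay $u$ with $h(u)\ge5$, then $u$ sends a token.
\end{itemize}
By Lemma~\ref{lem:apart}(b), no link carries two tokens. By Lemma~\ref{lem:apart}(a), a join receives at most one token from a relay.

\medskip\noindent\textbf{The excess.} Put
\[
E(c)=S(c)-b(c)+(\text{tokens received})-(\text{tokens sent}).
\]
The two values of a cross edge cancel. Every node with a nonzero label is a tree child of exactly one node. Hence
\begin{equation}\label{eq:sum}
\sum_cE(c)=0 .
\end{equation}

\subsection{No excess is positive}

\begin{lemma}\label{lem:spike}
Let $v$ be a spike of depth $h$ with parent $q$. Then $\sigma(v)<0.4$ and $W(v)\ge1.3/(4h-4)$. Moreover, $q$ is not a relay, $q$ owns no spare link, and all values at $q$ other than that of $v$ are $-1$.
\end{lemma}
\begin{proof}
Recall that $h\ge5$. The two bounds follow from Lemma~\ref{lem:relay} if $v$ is a relay, and from (\ref{eq:heavy}) and Lemma~\ref{lem:save} if $v$ is major.

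Suppose that $q$ is a relay. By Lemma~\ref{lem:apart}(b), $v$ is major. Then $w(q)\ge W(v)>0.1$, so $\sigma(v)\ge4w(q)>0.4$, a contradiction.

Suppose that, besides $e_1=q\to v$, the node $q$ owns a link $e_2$ of detour at most $2$. The savings of $v$ give $6V_1+4V_2\le1$ and $4V_2\le\sigma(v)<0.4$. So
\[
X\le V_1+2V_2\le\tfrac16+\tfrac43V_2<0.3,
\]
contrary to Lemma~\ref{lem:pair}. In particular, $q$ owns no spare link.

Now let $u\ne v$ be a tree child of $q$ with $b(u)\ge0$. Since $4W(u)\le\sigma(v)<0.4$, neither $u$ nor any tree child of $u$ is major. So $q\to u$ is a rigid link. By the previous paragraph $u$ has no cross edge, and by Lemma~\ref{lem:level}(b) no child of $u$ is a level relay. Hence $u$ is a feeder. Let $u\to x$ be its link, and put $w=w(u)$ and $\zeta=W(x)$.

Consider $y\in K(u)$. Some shortest path from $q$ to $y$ passes through $u$, and it avoids $v$. So $y\notin\Dom(v)$, and $v$ reaches $y$ in $2+d(u,y)$ steps without its own link. Walking from $u$ through $r$ shows that $d(u,y)+\delta(y)\le h+h(y)$, with one extra step if $y\in\Dom(x)$. So the gain of $y$ for $v$ is at least $\delta(y)-1-h$, or one less on $\Dom(x)$. By Lemma~\ref{lem:relay}(a) and (c),
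\[
\sigma(v)\ge(h-1)w+0.3+\frac{(h+1)w+\sigma(u)-\zeta}{2}-hw-\zeta\ \ge\ 0.3+\frac{\sigma(u)}2 .
\]
But $\sigma(u)\ge(h-1)W(v)\ge1.3/4$, which makes $\sigma(v)>0.4$. So no such $u$ exists.
\end{proof}

\begin{lemma}\label{lem:tokens}
Suppose that a join $z$ receives at least two tokens. Then $z$ owns no spare link. If a tree child of $z$ owns a cross link, then it saves more than $0.8$ on the senders together with the sets $\Dom(v)$ of the parents $v$ of $z$. In particular, $z$ has no spike child.
\end{lemma}
\begin{proof}
One of the senders is a major parent $v$. Suppose first that another is a major parent $v'$. By (\ref{eq:gain}) and (\ref{eq:heavy}), a spare link of $z$ would give a saving of at least $5W(v)+5W(v')>1$. The tree child saves at least $4W(v)+4W(v')>0.8$.

Otherwise the second sender is a relay $u$, with parent $p$. We claim that $w(u)\ge W'(v)$. Let $y$ be counted in $W'(v)$. The walk from $p$ through $u$, $z$ and $v$ down to $y$ has $h(y)-h(p)+2$ steps. Any shorter walk from $p$ to $y$ would have to visit $v$, by the definition of $W'(v)$. But by (G) our walk already reaches $v$ along a shortest path. So our walk is a shortest path and $y\in K(u)$. The claim follows from Lemma~\ref{lem:relay}(a).

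A spare link of $z$ would now give a saving of at least $5W(v)+5W'(v)$ under (T1). Under (T2) we have $h(z)\ge7$, and the saving is at least $6W(v)+4W'(v)$. By (\ref{eq:heavy}) and $W\ge W'$, we have $W(v)+W'(v)>0.2$, so both savings exceed $1$. For the tree child each coefficient drops by one, which leaves more than $0.8$.

The lemma now follows from Lemmas~\ref{lem:save} and~\ref{lem:spike}.
\end{proof}

\begin{lemma}\label{lem:zero}
Every node has excess zero. Moreover, the following hold.
\begin{itemize}
\item[(E1)] If a major or crowded node has no spike child, then all its tree children have label $0$.
\item[(E2)] Suppose that a level link enters a node $z$ that is not a join. If $z$ owns the edge to its parent, then all other values at $z$ are $0$. If not, then $z$ owns a cross link or has a spike child.
\item[(E3)] A join with no spare link and no spike child receives at least two tokens, and all its tree children have label $0$.
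\item[(E4)] A join that receives no token has exactly two cross edges and owns one of them, and all its tree children have label $0$.
\end{itemize}
\end{lemma}
\begin{proof}
We show that $E(c)\le0$ for every node $c$. Suppose first that $c$ is not a join, and take the first of the following cases that applies.

\emph{Case 1: $c$ has a spike child.} By Lemma~\ref{lem:spike}, $c$ is entered by a rigid link and has degree at least three, and $S(c)\le0=b(c)$.

In Cases 2--5 all tree children have value at most $0$, and $c$ owns at most one cross link.

\emph{Case 2: a cross link enters $c$.} If $c$ owns a cross link, then its parent edge is rigid and $S(c)\le0=b(c)$. Otherwise $S(c)\le-1\le b(c)$.

\emph{Case 3: $c$ is major.} A level link of $c$ is offset by its label $1$, and a down link is offset by its token.

In Cases 4 and 5 the node $c$ has depth at least $5$, is not crowded, and has no major child. By (L), every nonnegative value at $c$ then comes from a short link of $c$, so there is at most one such value.

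\emph{Case 4: $c$ is not a descending relay.} If $c$ owns the edge to its parent, then all its values are $-1$. Otherwise $c$ has at least two values, or has a single value that comes from an entering link. In every event some value is $-1$, and we conclude as in Case 2.

\emph{Case 5: $c$ is a descending relay with link $c\to x$.} If this is a cross link, we conclude as in Case 3. If it is rigid and $b(x)=-1$, there is nothing to prove. So let it be rigid with $b(x)=0$.
\begin{itemize}
\item If $x$ has a level edge, then $c$ is a feeder and $b(c)=0$.
\item If $x$ owns a down link, then $c$ sends a token.
\item By Lemma~\ref{lem:apart}(b), $x$ is not a feeder.
\item Finally, $x$ has no spike child $v$. If $v$ is a relay, this is Lemma~\ref{lem:apart}(c). If $v$ is major, then $w(c)\ge W(v)>0.1$, so $\sigma(v)\ge(h(c)-1)w(c)>0.4$.
\end{itemize}

Now let $c$ be a join, so that $h(c)\ge6$.

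\emph{Case 6: $c$ has a spike child.} Then $S(c)\le-1$ by Lemma~\ref{lem:spike}, and $c$ receives at most one token by Lemma~\ref{lem:tokens}.

\emph{Case 7: $c$ has no spike child and no spare link.} No value is positive. Every parent edge has value $-1$ and carries at most one token.

\emph{Case 8: $c$ owns a spare link and receives no token.} The value $+1$ is offset by a link entering from a parent.

\emph{Case 9: $c$ owns a spare link and receives a token.} By Lemma~\ref{lem:tokens} it receives only one. If the sender is major, then $\sigma(c)>0.5$. If the sender is a relay $u$, then $\sigma(c)\ge3w(u)\ge3W(c)$. Either way, Lemma~\ref{lem:save} gives $W(c)\le0.1$. So $c$ is not crowded and has no major child, and all its values but one are $-1$.

Furthermore, $c$ is not a relay. For a major sender this follows from Lemma~\ref{lem:relay}(d), and for a relay sender from Lemma~\ref{lem:apart}(b) and (c). So $c$ has degree at least three, and $S(c)\le-1$.

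\medskip
By (\ref{eq:sum}), equality holds at every node. In Cases 2, 3, 7 and 8, equality requires all tree children to have label $0$. A major or crowded node without a spike child falls under one of these cases, which gives (E1). Statement (E2) is the condition for equality in Case 2, the label of $z$ being $-1$ and $0$ in its two alternatives. Statements (E3) and (E4) are the conditions for equality in Cases 6--8.
\end{proof}

\subsection{The excesses cannot all vanish}

Let $k$ be the greatest depth of a node that is major or crowded. Since $H$ has a cross edge, it has nodes of depth $4$, so $k\ge4$.

Every spike deeper than $k$ is a level relay. By (L), a node deeper than $k$ that owns a spare link has no tree child with a nonnegative label. Together with (E4), this gives:
\begin{itemize}
\item[(E5)] A join of depth at least $k+2$ is a childless relay, or receives exactly one token, which is sent by a relay.
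\end{itemize}

\begin{lemma}\label{lem:nofeeder}
No feeder is deeper than $k$.
\end{lemma}
\begin{proof}
Let $u$ be a feeder of depth $h>k$, with link $u\to x$. By Lemma~\ref{lem:relay}(b), $w(u)\ge1.3/(4h)$.

The node $x$ has no spike child, by Lemma~\ref{lem:apart}(c). It owns no down link, for otherwise $u$ would send a token and have negative excess. Since $x$ has a level edge, (E2) shows that it owns a level link $x\to z$.

If $z$ were a join, it would have degree at least three. By (E5) it would receive a token from a relay, and that relay and $u$ would see each other. So $z$ has a single parent $q$. If $z$ owned the edge to $q$, then by (E2) it would be a childless relay, contrary to Lemma~\ref{lem:apart}(c). The same lemma with $j=3$ shows that $z$ has no spike child. Hence $q\to z$ is rigid, $z$ owns a cross link, and $b(z)=0$.

The link $q\to z$ is short, and $h(q)=h>k$. So $q$ owns no other short link, and all its other values are $-1$.

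Suppose that $q$ is a join. By (E3) and Lemma~\ref{lem:tokens}, $z$ saves more than $0.8$ on a set which, by (G), does not contain $u$. It saves a further $(h-1)w(u)\ge0.26$ on $u$. This contradicts Lemma~\ref{lem:save}.

So $q$ is entered by a rigid link $t\to q$, and this link is short. Neither $q$ nor $t$ is a relay, since such a relay and $u$ would see each other. Thus $S(q)\le-1$, and $E(q)=0$ forces $b(q)=-1$.

Suppose that $t$ has a spike child $v$. Then $v$ is a level relay and $t$ is crowded, so $h=5$ by Lemma~\ref{lem:level}(a). By (G), $u\notin\Dom(t)$. The path $v,t,q,z,x,u$ shows that $v$ saves at least $w(u)\ge0.065>1/18$ on $u$, contrary to that lemma.

So $t$ has no spike child, and by (E1) it is neither major nor crowded. It therefore owns no spare link, and all its values are $-1$. By (E3) it is not a join. As it is not a relay either, $S(t)\le-2$ and $E(t)<0$, a contradiction.
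\end{proof}

The definition of the labels, Lemma~\ref{lem:nofeeder} and (E2) now give:
\begin{itemize}
\item[(E6)] A tree child of depth $k+1$ with label $0$ is entered by a rigid link, and it owns a cross link or is the parent of a level relay.
\end{itemize}

\begin{lemma}\label{lem:four}
We have $k=4$. Every crowded node of depth $4$ is the parent of a descending relay that owns a cross link.
\end{lemma}
\begin{proof}
Let $s$ be a crowded node of depth $k$. There is such a node whenever $k\ge5$. Put $h=k+1$. If $s$ has a spike child, then that child is a level relay, and Lemma~\ref{lem:level}(a) gives both conclusions.

So assume that $s$ has no spike child, and take two of its short links $e_1,e_2$. By (E1), (E6) and Lemma~\ref{lem:level}(b), each rigid $e_i$ leads to a node $c_i$ that owns a cross link. Both detours are therefore at most $2$, and Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:fifteen}
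V_1+V_2\ge0.15 .
\end{equation}
For each rigid $e_i$, the saving of $c_i$ gives $(h+1)V_i+(h-1)V_{3-i}\le1$. There are three possibilities.
\begin{itemize}
\item No $c_i$ owns a down link. Then $X\le V_1+V_2\le1/4$, which is impossible.
\item Exactly one does, say $c_1$. Then $X\le2V_1+V_2\le2/(h+1)$, so $h=5$.
\item Both do. Then $X\le2/h$, so $h\le6$. We number them so that $V_1\ge V_2$.
\end{itemize}

If $c_1$ is a relay, then Lemma~\ref{lem:relay}(d) gives $(h-1)(V_1+V_2)\le2/3$. So $h=5$, and we are done. We show that $c_1$ must be a relay.

Suppose not, and let $c_1\to z$ be its down link. If $z$ owns a spare link, then it saves at least
\[
hV_1+(h-2)V_2\ge0.45
\]
on $Y_1\cup Y_2$. So $z$ is not a relay, by Lemma~\ref{lem:relay}(d). By (E5) it receives exactly one token, from a relay $u$, and this token is not carried by $c_1\to z$. By (E3), $z$ owns a spare link or has a spike child.

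\emph{Case $h=6$.} A spike child of $z$ would save at least $5V_1+3V_2\ge0.6$ on $Y_1\cup Y_2$, contrary to Lemma~\ref{lem:spike}. So $z$ owns a spare link, and it saves at least $6V_1+4V_2\ge0.75$ on that set. By (\ref{eq:lambda}) we have $\lambda\le12$ for $u$, so $w(u)\ge1.3/22$.

If $h(u)=6$, then $z$ saves a further $6w(u)>0.35$. If $h(u)=5$, then it saves a further $4w(u)>0.23$. In that event $E(u)=0$ forces $b(u)=-1$, so by (E1) the parent of $u$ has a spike child $v$. This spike is four steps from $z$, and it differs from $s$ by (G). So $z$ also saves $2W(v)>0.16$ on $\Dom(v)$. In both events the total exceeds $1$, contrary to Lemma~\ref{lem:save}.

\emph{Case $h=5$.} Now $u$ is a parent of $z$, its label is $0$, and $w(u)\ge1.3/18$. Let $p$ be the parent of $u$. By (G), $p\ne s$. The node $p$ has no spike child by Lemma~\ref{lem:spike}, and it is not a relay by Lemma~\ref{lem:apart}(b). So it owns the edge to its parent or has a second child. By (E1) and (L), it is crowded.

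Thus (\ref{eq:fifteen}) also holds for $p$, with $p\to u$ as the first link. Call the corresponding weights $V_1'=w(u)$ and $V_2'$. A spike child of $z$ would save at least
\[
2(V_1+V_2+V_1'+V_2')\ge0.6
\]
on the four sets, contrary to Lemma~\ref{lem:spike}. A spare link of $z$ would give a saving of at least
\[
5V_1+3V_2+5V_1'+3V_2'\ge0.9+2w(u)>1,
\]
contrary to Lemma~\ref{lem:save}.
\end{proof}

\begin{theorem}\label{thm:main}
For $\alpha\ge1.3n$, every stable graph of the network creation game is a tree.
\end{theorem}
\begin{proof}
We continue to assume that $G$ has a cycle. Let $R$ consist of
\begin{itemize}
\item the descending relays of depth $5$ that own a cross link, and
\item the descending relays of depth $4$ whose child owns a level link.
\end{itemize}
We claim that every node $q$ of depth $4$ lies in $R$ or has a child in $R$.

This is clear if $q$ has a spike child, and it follows from Lemma~\ref{lem:four} if $q$ is crowded. Otherwise (E1) and (L) show that $q$ is a descending relay whose child $x$ has label $0$. By (E6) and Lemma~\ref{lem:apart}(c), $x$ owns a cross link $x\to z$.

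Suppose that this is a down link. By Lemma~\ref{lem:apart}(b) and (c), neither $x$ nor $z$ is a relay. So by (E5) another parent of $z$ is a relay that sends it a token. That relay and $q$ see each other, which is impossible. Hence $x\to z$ is level and $q\in R$. This proves the claim.

In particular $R$ is not empty. Let $u$ be a member of $R$ of least weight. Starting with its own link, $u$ reaches a node $y$ of depth $5$ by a non-backtracking walk of at most two steps whose last step is a cross edge. If $y\notin R$, continue to the parent of $y$. If that parent is not in $R$ either, continue to its child in $R$.

The walk has at most four steps, so $u$ sees a member of $R$. By Lemma~\ref{lem:relay}(a) that member is lighter than $u$, a contradiction.
\end{proof}

A stable tree has total cost at most five times the optimum~\cite{FLMPS}, so we obtain the following.

\begin{corollary}
For $\alpha\ge1.3n$, the price of anarchy is at most $5$.
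\end{corollary}

\section{Open Problems}

We have shown that a stable graph with a cycle requires $\alpha<1.3n$, while such graphs are known for $\alpha=n-3$. The main question is the remainder of the tree conjecture.

\begin{itemize}
\item[Q1] Is every stable graph a tree for $n\le\alpha<1.3n$?
\end{itemize}

\subsection*{Short Cycles}

The gains in (\ref{eq:gain}) grow with depth, so our estimates are weakest when the shortest cycles are as short as (G) allows. Lowering the constant by this method calls for an extension of Theorem~\ref{thm:mmm} to lower prices and longer cycles.

\begin{itemize}
\item[Q2] For which $g$ does $\alpha\ge n$ exclude all cycles of length at most $g$?
\end{itemize}

\subsection*{Local Deviations}

Our proof uses deviations throughout a biconnected component. It therefore leaves open the part of the conjecture in~\cite{MMM} that concerns the method.

\begin{itemize}
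\item[Q3] Does the bound $1.3n$ already follow from deviations confined to one shortest cycle?
\end{itemize}

\end{document}
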